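\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}
\title{$B\to X_s\ell^+\ell^-$ with any number of isosinglet vectorlike quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the standard model with any number of up- and down-type isosinglet
quarks. Tree and loop contributions to the $Z\bar sb$ vertex can then cancel,
which removes the usual constraint from $B_s\to\mu^+\mu^-$. We derive one-loop
sum rules for $b\to s\ell^+\ell^-$ that do not involve this vertex, and bound
them analytically by the hadronic $Z$ width and the $\rho$ parameter. For all
masses above 1 TeV, all phases and all perturbative Yukawa couplings,
$|\Delta C_9+(1-4\sin^2\theta_w)\Delta C_{10}|\le0.36$ and
$|\Delta C_7|\le0.03$. An explicit example reaches two thirds of the first
bound. Isosinglet quarks thus cannot produce $\Delta C_9\approx-1$. For
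$|\Delta C_{10}|\le1$, the zero of the forward-backward asymmetry in
$B\to X_s\ell^+\ell^-$ moves by at most about 5\%. The direct CP asymmetry at
$q^2\ge0.1m_b^2$ is below 6\% for a perturbative charm loop, and below 11\% for
an arbitrary one.
\end{abstract}

The LHC experiments have measured exclusive $b\to s\ell^+\ell^-$ decays in
detail, and precise inclusive data are expected from Belle II and
LHCb \cite{huber}. Unless hadronic effects are large, the exclusive data favor a
shift of the vector coefficient $C_9$ by $-0.8$ to $-1$ from its standard model
(SM) value, with little change in the axial coefficient $C_{10}$ \cite{ss,acs}.
It is therefore useful to know the largest effect that a whole class of models
can produce.

Ahmady, Nagashima and Sugamoto \cite{ans} studied $B\to X_s\ell^+\ell^-$ in the
vectorlike quark model (VQM) with one up-type and one down-type isosinglet. For
selected parameters they found large changes in the spectrum, a stable zero of
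the forward-backward asymmetry, and CP asymmetries up to 10\%. Later analyses
have mostly treated singlets of one charge at a
time \cite{as,single,bbn,morozumi,abs}. There $Z$ exchange dominates, $C_9$ moves
much less than $C_{10}$, and $B_s\to\mu^+\mu^-$ controls both. With both charges
present this argument fails, and a numerical study with up to five singlets has
shown that cancellations can relax flavor constraints
considerably \cite{albergaria}. The bounds derived below allow for all such
cancellations. To our knowledge, no bound on this decay valid for an arbitrary
singlet spectrum has been given before.

Let there be $n_u$ up-type and $n_d$ down-type singlets. We label the heavy mass
eigenstates by $k$ (up) and $j$ (down), and all eigenstates by $\alpha$ (up) and
$\beta$ (down). Let $A_L^{u,d}$ be the unitary matrices that rotate the
left-handed fields to the mass basis. The doublet components of the eigenstates
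form three-component vectors
\begin{equation}
(\bu_\alpha)^i=(A_L^u)^{i\alpha},\quad (\bd_\beta)^i=(A_L^d)^{i\beta},\qquad
\sum_\alpha\bu_\alpha\bu_\alpha^\dagger=\sum_\beta\bd_\beta\bd_\beta^\dagger=1 .
\label{complete}
\end{equation}
The charged current and the down-type neutral current contain
\begin{equation}
V_{\alpha\beta}=\bu_\alpha^\dagger\bd_\beta ,\qquad
U^{\beta\beta'}=\bd_\beta^\dagger\bd_{\beta'}=(V^\dagger V)^{\beta\beta'} .
\end{equation}
The right-handed gauge couplings are those of the SM. The singlet admixture of a
quark $q$ is $\delta_q=1-|\bu_q|^2$ or $1-|\bd_q|^2$, and we set
\begin{equation}
\delta_U=\delta_u+\delta_c ,\qquad \delta_D=\delta_d+\delta_s+\delta_b .
\end{equation}
Since $U^2=U$, we have $\sum_j|U^{jq}|^2\le U^{qq}(1-U^{qq})\le\delta_q$ for
$q=s,b$.

Let $f_q$ be the $3\times(3+n_q)$ Yukawa matrices. We assume only that
\begin{equation}
M_k,\,M_j\ge1\ {\rm TeV},\qquad f_uf_u^\dagger\le4\pi,\qquad
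f_df_d^\dagger\le4\pi ,
\label{assume}
\end{equation}
as suggested by direct searches and by perturbativity. For a quark of mass $m$ we
write
\begin{equation}
x=m^2/M_W^2,\qquad y=m^2/m_t^2,\qquad L=\ln y-1 .
\end{equation}
With $m_t=163$ GeV and $M_W=80.4$ GeV, every heavy quark has $x>154$ and
$L>2.62$. The doublet block of the squared mass matrix is
$\sum_\alpha m_\alpha^2\bu_\alpha\bu_\alpha^\dagger=v^2f_uf_u^\dagger/2$, with
$v=246$ GeV, and similarly in the down sector. Its expectation value in $\bd_b$
gives
\begin{equation}
\sum_k|V_{kb}|^2y_k\le14.4,\qquad \sum_j|U^{jb}|^2y_j\le14.4 .
\label{yuk}
\end{equation}

Neglecting $m_s$ and the lepton mass, the semileptonic part of the effective
Lagrangian is
\begin{equation}
{\cal L}_{\rm eff}=\frac{G_F\alpha}{\sqrt2\pi}\lambda\Big[
\bar s\gamma_\mu P_Lb\;\bar\ell\gamma^\mu(C_9+C_{10}\gamma_5)\ell
-2m_bC_7\,\bar s\,i\sigma_{\mu\nu}\frac{q^\nu}{q^2}P_Rb\;\bar\ell\gamma^\mu\ell
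\Big].
\end{equation}
We define $\lambda_\alpha=V_{\alpha s}^*V_{\alpha b}$ and normalize to
$\lambda=-\lambda_u-\lambda_c$, which is measured in tree-level decays. Then
\begin{equation}
\lambda_t=\lambda-\sum_k\lambda_k+U^{sb}.
\label{quad}
\end{equation}
Tree-level $Z$ exchange contributes $\pi U^{sb}/(\alpha\lambda)$ to $C_{10}$.
Because the measured $C_{10}$ is of loop size, this term can at most be
comparable to the loops which it cancels. We therefore count $U^{sb}$ as a
quantity of order $\alpha$ and drop it inside loops, as in Ref.~\cite{ans}. We
also drop $U^{sd}U^{db}$, a product of two such couplings. The loop amplitudes
are not otherwise expanded in the mixing angles.

Let $s_w^2=\sin^2\theta_w=0.231$, $c_w^2=1-s_w^2$ and $r=1-4s_w^2=0.076$. We
denote shifts from the SM by $\Delta$ and consider the combination
\begin{equation}
\Sigma=\Delta C_9+r\,\Delta C_{10}.
\end{equation}
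Any diagram in which the leptons couple to a single $Z$ has $C_9=-rC_{10}$. The
tree diagram, all $Z$ penguins and their counterterms thus drop out of $\Sigma$.
Loop corrections that contain the tree $Z\bar sb$ vertex, such as $\gamma Z$
mixing, are proportional to $U^{sb}$. So are the mass-independent parts of the
remaining loops. This leaves the photon penguins and the boxes.

In the charged loops, the $W$ and Goldstone vertices have the SM form with the
enlarged matrix $V$, and the photon coupling is universal. Each up-type quark
therefore enters through the Inami-Lim functions \cite{il,bbl}. The box gives
$C_9=-C_{10}=-B_0/s_w^2$ and the photon penguin gives $C_9=-D_0$, each multiplied
by $\lambda_\alpha/\lambda$. Their contribution to $C_9+rC_{10}$ is
$F=-4B_0-D_0$. With $u=1/(x-1)$,
\begin{equation}
F(x)=\Big(\frac16-2u-2u^2-\frac{u^3}{9}+\frac{u^4}{6}\Big)\ln x
+\frac{55}{36}+\frac{17u}{9}+\frac{7u^2}{36}-\frac{u^3}{6}.
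\label{F}
\end{equation}
The photon and gluon dipole coefficients at the weak scale are $C_7=-D_0'/2$ and
$C_8=-E_0'/2$, where
\begin{equation}
D_0'=\frac{8x^3+5x^2-7x}{12(x-1)^3}-\frac{x^2(3x-2)\ln x}{2(x-1)^4},\qquad
E_0'=\frac{x^3-5x^2-2x}{4(x-1)^3}+\frac{3x^2\ln x}{2(x-1)^4}.
\end{equation}
Leading-logarithmic running from 160 GeV to $m_b$ leaves $\Sigma$ unchanged and
replaces $\Delta C_7$ by $0.62\,\Delta C_7+0.10\,\Delta C_8$ \cite{bbl}. By
Eq.~(\ref{quad}), a heavy up-type quark then enters through
\begin{equation}
\begin{split}
\varphi_9&=F(x)-F(x_t),\\
\varphi_7&=-0.31\,[D_0'(x)-D_0'(x_t)]-0.05\,[E_0'(x)-E_0'(x_t)] .
\end{split}
\end{equation}
At $x_t=4.11$ one has $F=1.1814$, $D_0'=0.375$ and $E_0'=0.190$. For $x>154$ the
$u$-dependent terms of Eq.~(\ref{F}) sum to a value between $-0.054$ and $0$,
while $0.632<D_0'<2/3$ and $0.246<E_0'<1/4$. Hence
\begin{equation}
1.13<\varphi_9<\frac{L+4.5}{6},\qquad -0.094<\varphi_7<-0.082 .
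\label{ranges}
\end{equation}

The neutral loops contain a heavy down-type quark and the factor
$\kappa_j=U^{sj}U^{jb}$. We take the $Z$, Goldstone and Higgs penguins from
Eqs.~(54), (57) and (63)--(73) of Ref.~\cite{morozumi}. The $ZZ$ box follows from
the $W$ box by rescaling the couplings. Its two diagrams have weights $1$ and
$-4$ for left-handed leptons, and $4$ and $-1$ for right-handed ones. They give
$C_9\mp C_{10}=\pm3g_{L,R}^2B(\zeta)/(2s_w^2c_w^2)$ times $\kappa_j/\lambda$,
where $g_L=s_w^2-1/2$, $g_R=s_w^2$ and $\zeta=M_j^2/M_Z^2$. With
$\omega=M_j^2/M_h^2$, the analogues of $\varphi_9$ and $\varphi_7$ are
\begin{equation}
\begin{split}
G_9&=\frac16\big[f_1(\zeta)+f_2(\zeta)+f_2(\omega)\big]
+\frac{3r(1-2s_w^2)}{4c_w^2}B(\zeta),\\
G_7&=\Big(\frac{0.10}{2}-\frac{0.62}{6}\Big)
\Big[g_1(\zeta)+g_2(\zeta)-\frac32f_2(\omega)\Big],
\end{split}
\end{equation}
where $B(x)=1+4B_0(x)=1/(1-x)+x\ln x/(1-x)^2$ and
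\begin{align*}
18(1-x)^4f_1&=2+27x-54x^2+25x^3-6(2-9x+6x^2)\ln x,\\
36(1-x)^4f_2&=x\,[-16+45x-36x^2+7x^3+6(3x-2)\ln x],\\
12(1-x)^4g_1&=4-9x+5x^3+6x(1-2x)\ln x,\\
24(1-x)^4g_2&=x\,[-20+39x-24x^2+5x^3+6(x-2)\ln x].
\end{align*}
Above 1 TeV one has $0<f_1<0.012$, $0<f_2<7/36$ and $0<B<0.033$, and the square
bracket in $G_7$ is smaller than $0.09$ in magnitude. Thus $|G_9|<0.07$ and
$|G_7|<0.005$. Collecting all terms, we obtain the sum rules
\begin{equation}
\begin{split}
\lambda\,\Sigma&=\sum_k\lambda_k\varphi_9(M_k)+\sum_j\kappa_jG_9(M_j),\\
\lambda\,\Delta C_7&=\sum_k\lambda_k\varphi_7(M_k)+\sum_j\kappa_jG_7(M_j).
\end{split}
\label{sumrule}
\end{equation}

We constrain the parameters in Eq.~(\ref{sumrule}) by two flavor-conserving
observables. The first is $R_\ell=\Gamma_{\rm had}/\Gamma_\ell$ at the $Z$ pole.
The left-handed coupling of a light quark is $I_3(1-\delta_q)-Q_qs_w^2$, so every
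admixture lowers the width. Up to terms quadratic in the $\delta_q$,
\begin{equation}
\Delta R_\ell/R_\ell=-0.41\,\delta_U-0.50\,\delta_D .
\end{equation}
Oblique corrections enter $R_\ell$ only through the separately measured effective
weak angle. We omit top-partner loops in the $Z\bar bb$ vertex, which lower
$R_\ell$ further \cite{df}. The measured value $20.767\pm0.025$ \cite{lep} and
the SM value $20.758\pm0.009$ \cite{cms} give, at two standard deviations,
\begin{equation}
\delta_U+1.2\,\delta_D\le0.0052 .
\label{Rl}
\end{equation}
A second-row unitarity deficit of $0.03$, as explored in Ref.~\cite{albergaria},
would lower $R_\ell$ by more than 1\% and lies far outside this range.

The second observable is the $\rho$ parameter, for which we use
\begin{equation}
\Delta\rho=\alpha T\le1.0\times10^{-3}.
\label{rho}
\end{equation}
This covers two standard deviations of the result $T=0.02\pm0.05$ of a fit to $S$
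and $T$ \cite{gfitter}. That fit assumes SM quark couplings, so we shall also
quote the bound for $\Delta\rho\le2\times10^{-3}$. This weaker limit follows from
the purely leptonic measurement $\rho_\ell=1.0050\pm0.0010$ \cite{lep}, which
agrees with the SM.

The one-loop $\rho$ parameter is known for any number of singlets \cite{ls}. We
need it in a form that makes its positivity \cite{ejv} explicit. At Euclidean
$p^2=t$, the propagators of the two doublet components are proportional to
$\gamma\cdot p\,[1-\Omega_{u,d}(t)]/t$, where
\begin{equation}
\Omega_u=\sum_\alpha\sigma_\alpha\bu_\alpha\bu_\alpha^\dagger,\qquad
\Omega_d=\sum_\beta\sigma_\beta\bd_\beta\bd_\beta^\dagger,\qquad
\sigma=\frac{m^2}{t+m^2}.
\end{equation}
Only the doublets carry isospin. The self-energies $\Pi_{33}(0)$ and
$\Pi_{11}(0)$ therefore contain
$\frac14{\rm Tr}[(1-\Omega_u)^2+(1-\Omega_d)^2]$ and
$\frac12{\rm Tr}[(1-\Omega_u)(1-\Omega_d)]$, respectively, and their difference
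is a square. Fixing the normalization by the SM top loop,
\begin{equation}
1+\frac{\Delta\rho}{\rho_t}
=\int_0^\infty\frac{dt}{m_t^2}\,{\rm Tr}\,(\Omega_u-\Omega_d)^2,\qquad
\rho_t=\frac{3G_Fm_t^2}{8\sqrt2\pi^2}=8.33\times10^{-3}.
\label{square}
\end{equation}
The five light quarks are taken to be massless here.

For a Hermitian matrix $X$ and a unit vector $e$,
\begin{equation}
{\rm Tr}X^2\ge(e^\dagger Xe)^2\ge2\sigma_t\,e^\dagger Xe-\sigma_t^2 .
\end{equation}
We choose $X=\Omega_u-\Omega_d$ and $e=\bd_b/|\bd_b|$. The integrals are
$\int dt\,\sigma_t\sigma=m_t^2\Lambda(y)$, with $\Lambda(y)=y\ln y/(y-1)$ and
$\Lambda(1)=1$. Using $|\bd_b|^2=\sum_\alpha|V_{\alpha b}|^2\le1$ to eliminate
$|V_{tb}|^2$, we find
\begin{equation}
\sum_k|V_{kb}|^2[\Lambda(y_k)-1]\le\frac{\Delta\rho}{2\rho_t}\,|\bd_b|^2+w
+\sum_j|U^{jb}|^2\Lambda(y_j),
\label{rhoineq}
\end{equation}
where $w=|V_{ub}|^2+|V_{cb}|^2$. The last term accounts for any custodial
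cancellation between the two sectors.

We use $w=1.76\times10^{-3}$ and $|\lambda|=0.041$. For heavy quarks
$\ln y<\Lambda<\ln y+0.1$, and the tangent to $\ln y$ at $y=5\times10^4$ gives
$\Lambda<10+2\times10^{-5}y$. Equations (\ref{yuk}), (\ref{rho}) and
(\ref{rhoineq}) then imply
\begin{equation}
\sum_k|V_{kb}|^2L_k\le H\equiv0.063+10\,\delta_D .
\label{H}
\end{equation}
The logarithmic weight in this sum offsets the growth of $\varphi_9$ with mass.

It remains to control $V_{ks}$. We do so with a Schwarz inequality, in the spirit
of the tree-level bounds of Ref.~\cite{schwarz}. The matrix
$K=\bu_u\bu_u^\dagger+\bu_c\bu_c^\dagger$ satisfies $K\le1$ and has trace
$2-\delta_U$. Its two nonzero eigenvalues are therefore at least $1-\delta_U$. If
$\Pi$ projects on its range and $\chi=\Pi\chi$, then
\begin{equation}
\sum_k|\bu_k^\dagger\chi|^2\le\chi^\dagger(1-K)\chi\le\delta_U|\chi|^2,\qquad
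|\Pi\bd_b|^2\le\frac{w}{1-\delta_U}.
\label{chi}
\end{equation}
In particular $\bd_b$ is not in the range, and we can write
$\bd_s=\chi+\xi\bd_b$ with $\chi=\Pi\chi$. To our order
$\bd_b^\dagger\bd_s=0$, so that
\begin{equation}
|\chi|^2\le1+|\xi|^2,\qquad
|\xi|(1-\delta_b)=|\bd_b^\dagger\chi|\le|\chi|\,|\Pi\bd_b| .
\end{equation}
With Eq.~(\ref{Rl}) these give $|\xi|<1.04|\lambda|$ and $|\chi|<1.001$.

Now let $\varphi\ge0$ be any function of the heavy mass that satisfies
\begin{equation}
\varphi^2\le aL+by,\qquad \varphi\le cL\qquad(L>2.62),
\label{major}
\end{equation}
with $a,b,c\ge0$, and let $\bar G\ge0$ be a constant. We insert
$|V_{ks}|\le|\bu_k^\dagger\chi|+|\xi||V_{kb}|$ and apply the Schwarz inequality
to the first term. We also use
$\sum_j|\kappa_j|\le\sqrt{\delta_s\delta_b}\le\delta_D/2$. Equations
(\ref{yuk}), (\ref{H}) and (\ref{chi}) give
\begin{equation}
\begin{split}
E&\equiv\frac1{|\lambda|}\Big[\sum_k|\lambda_k|\varphi(M_k)
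+\bar G\sum_j|\kappa_j|\Big]\\
&\le24.5\sqrt{\delta_U(aH+14.4\,b)}+1.04\,cH+12.2\,\bar G\delta_D .
\end{split}
\label{master}
\end{equation}
Define $A=24.5\sqrt{0.0052\,(0.063\,a+14.4\,b)}$. By Eqs.~(\ref{Rl}) and
(\ref{H}), the first term on the right is at most
\begin{equation}
A\sqrt{(1-230\,\delta_D)(1+159\,\delta_D)}\le A\,(1-35\,\delta_D).
\end{equation}
Down-type mixing thus costs more in $R_\ell$ than it gains in $\rho$, and
\begin{equation}
E\le A+0.0656\,c\qquad{\rm whenever}\qquad35A\ge10.4\,c+12.2\,\bar G .
\label{final}
\end{equation}

\begin{table}[t]
\centering\small
\begin{tabular}{llcccccc}
\hline
$\varphi$ & majorant & $a$ & $10^5b$ & $c$ & $\bar G$ & $A$ & $E\le$\\
\hline
$\varphi_9$ & $(L+4.5)/6$ & 0.54 & 1 & 0.46 & 0.07 & 0.327 & 0.36\\
$|\varphi_7|$ & $0.094$ & 0.0034 & 0 & 0.036 & 0.005 & 0.026 & 0.03\\
$\varphi_9+2\varphi_7$ & $(L+3.52)/6$ & 0.42 & 5 & 0.40 & 0.12 & 0.291 & 0.32\\
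$|\varphi_9+2\varphi_7/z_0|$ & $\max\{0.32,\frac{L-2}{6}\}$
 & 0.05 & 15 & 0.17 & 0.15 & 0.1287 & 0.14\\
\hline
\end{tabular}
\caption{Applications of Eq.~(\ref{final}). The last row holds for
$0.13\le z_0\le0.15$.}
\label{tab}
\end{table}

Table~\ref{tab} lists the four cases we need, all of which meet the condition in
Eq.~(\ref{final}). The majorants follow from Eq.~(\ref{ranges}). For the constant
majorants, and for the values of $c$, Eq.~(\ref{major}) is immediate. For a
majorant $(L+L_0)/6$, write
\begin{equation}
(L+L_0)^2-36aL=(L-L_1)(L-L_2).
\end{equation}
The roots are $(2.574,7.866)$, $(2.057,6.023)$ and $(0.8,5)$ in rows one, three
and four. The product is thus negative for $2.62<L<L_2$. For $s=L-L_2\ge0$, the
inequalities $s^2\le4e^{s-2}$ and $s\le e^{s-1}$ show that it suffices to take
$36b\ge[4e^{-2}+(L_2-L_1)e^{-1}]e^{-L_2-1}$, which the listed values satisfy.

The first two rows and the sum rules (\ref{sumrule}) give our main result. For
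any $n_u$ and $n_d$, and any masses and complex mixings that obey
Eqs.~(\ref{assume}), (\ref{Rl}) and (\ref{rho}),
\begin{equation}
\boxed{\;|\Delta C_9+r\,\Delta C_{10}|\le0.36,\qquad|\Delta C_7|\le0.03\;}
\label{main}
\end{equation}
With the weaker limit on $\Delta\rho$, the constant $0.063$ becomes $0.123$ and
the first bound becomes $0.52$. A recent fit finds $\Delta C_9=-0.77\pm0.20$ and
$\Delta C_{10}=0.29\pm0.16$ for muons \cite{ss}. At this $\Delta C_{10}$,
Eq.~(\ref{main}) allows half of the central $\Delta C_9$. The bound would reach
$|\Sigma|=1$ only if the limits (\ref{Rl}) and (\ref{rho}) were both nearly
tripled.

The first bound is not far from optimal. Take $n_u=n_d=1$, $M_U=M_D=1.5$ TeV and
real couplings with $\lambda=-0.041$, $V_{Ud}=0$ and $V_{Ub}=0.114$. Then
$\Sigma=1.29\,\epsilon$, where $\epsilon=V_{Us}V_{Ub}/\lambda$. Set
$n=V_{Us}^2+V_{Ub}^2$. Before the $D$ mixing is turned on,
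$\delta_U\approx(V_{Us}-\lambda V_{Ub})^2/(1-n)$ and $\delta_t=n-\delta_U$, and
Eq.~(\ref{square}) reads
\begin{equation}
\Delta\rho/\rho_t=(1-\delta_t)^2-1+2\delta_t(1-n)\Lambda(y_U)+n^2y_U .
\end{equation}
The known loop contribution of up-type singlets to $C_{10}$ \cite{bbn} can be
written as
\begin{equation}
-s_w^2\lambda\,C_{10}^{\rm loop}
=\frac38\sum_\alpha\lambda_\alpha\Big[\frac{x_\alpha^2\ln x_\alpha}{(x_\alpha-1)^2}
-\frac{x_\alpha}{x_\alpha-1}\Big]
+\int_0^\infty\frac{dt}{8M_W^2}\,\bd_s^\dagger\Omega_u^2\bd_b .
\end{equation}
We cancel its shift with the tree term, choosing $\delta_d=0$ and
$\delta_s=\delta_b=|U^{sb}|$, which slightly lowers $\Delta\rho$. Two choices of
$V_{Us}$ give
\begin{equation*}
\begin{array}{ccccccc}
V_{Us}&\epsilon&\delta_U&10^3\Delta\rho&\Delta C_{10}^{\rm loop}
&10^4|U^{sb}|&\Delta C_9\\ \hline
-0.068&+0.189&0.0041&0.99&-3.3&3.4&+0.24\\
+0.040&-0.111&0.0020&0.87&+1.7&1.7&-0.14
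\end{array}
\end{equation*}
Both points satisfy all our assumptions and have $\Delta C_{10}=0$. The first
shows that these assumptions, even together with $B_s\to\mu^+\mu^-$, cannot give
a constant below $0.24$ in Eq.~(\ref{main}). The box amplitude for $B_s$
mixing \cite{il} is $1+3.9\,\epsilon+35.6\,\epsilon^2$ in units of the SM one.
This excludes the first point, but equals $1.01$ at the second. A pure shift of
$C_9$ of the favored sign can thus escape both $B_s$ constraints. We have not
tested these points against kaon and charm data. Additional constraints can only
strengthen Eq.~(\ref{main}).

We now turn to the differential branching ratio in $z=q^2/m_b^2$. Let $J$ and
${\cal T}$ be the hadronic amplitudes of the current and dipole operators. Let
${\cal H}$ be the nonlocal amplitude, including the charm loop and its
resonances. We neglect $\lambda_u$, as in Ref.~\cite{ans}, and the changes in
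${\cal H}$, which are of higher order in $\alpha_s$ or $\alpha$. Then ${\cal H}$
has no weak phase, but it is otherwise arbitrary. After integration over the
lepton angles,
\begin{equation}
\Gamma(z)=\|C_9J+C_7{\cal T}+{\cal H}\|^2+|C_{10}|^2\|J\|^2 ,
\label{rate}
\end{equation}
where the norm includes the sum over hadronic states and dilepton polarizations.
We use the free-quark approximation only for the local operators. It
gives \cite{bbl} $\|c_9J+c_7{\cal T}\|=N_z(c_9,c_7)\|J\|$, with
\begin{equation}
N_z^2=|c_9|^2+\frac{12\,{\rm Re}(c_9^*c_7)+4(1+2/z)|c_7|^2}{1+2z}.
\end{equation}
For $0.1\le z\le1$, Eq.~(\ref{ranges}) implies
\begin{equation}
N_z^2(\varphi_9,\varphi_7)-(\varphi_9+2\varphi_7)^2
=\frac{8(1-z)}{1+2z}\,\varphi_7\Big[\varphi_9+\frac{1+z}{z}\varphi_7\Big]\le0 ,
\end{equation}
and one has $N_z(G_9,G_7)<0.12$. The triangle inequality and the third row of
Table~\ref{tab} then give
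\begin{equation}
N_z(\Sigma,\Delta C_7)\le0.32 .
\label{norm}
\end{equation}
Let $\Gamma_0$ be the rate for a modified $Z\bar sb$ coupling alone \cite{bhi},
with the same $C_{10}$. Equations (\ref{rate}) and (\ref{norm}) show that
$|\sqrt{\Gamma/\Gamma_0}-1|\le0.32/|C_{10}|$. The measured $B_s\to\mu^+\mu^-$
rate is $0.94\pm0.09$ times the SM one \cite{huber}. With $C_{10}^{\rm SM}=-4.1$
we therefore take $|C_{10}|\ge3.6$. Once $C_{10}$ is fixed, all remaining
parameters of the VQM can change $\sqrt\Gamma$ by less than 9\% at any $z\ge0.1$.

The forward-backward asymmetry is proportional to
${\rm Re}\,[C_{10}^*(zC_9+zY+2C_7)]$ \cite{amm}, where the charm loop is
represented as usual by ${\cal H}=Y(z)J$. In the SM it vanishes at the zero
$z_0\approx0.14$ of $\Phi(z)=z(C_9^{\rm SM}+{\rm Re}\,Y)+2C_7^{\rm SM}$, where
$\Phi'(z_0)\gtrsim4.2$. The CP average removes ${\rm Im}\,Y$. To first order in
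the shift of the zero,
\begin{equation}
\frac{\Delta z_0}{z_0}=-\frac{{\rm Re}\,[C_{10}^*
(\Sigma+2\Delta C_7/z_0-r\Delta C_{10})]}{\Phi'(z_0)\,{\rm Re}\,C_{10}} .
\end{equation}
The last row of Table~\ref{tab} therefore gives
\begin{equation}
\Big|\frac{\Delta z_0}{z_0}\Big|\le
\frac{0.14+r|\Delta C_{10}|}{4.2}\,\frac{|C_{10}|}{|{\rm Re}\,C_{10}|}.
\label{zero}
\end{equation}
This is 3.3\% for $\Delta C_{10}=0$ and 5.3\% for $|\Delta C_{10}|\le1$. We adopt
the latter range because fits determine the real and imaginary parts of $C_{10}$
with errors of $0.2$ to $0.4$ \cite{acs}. Treating $\Sigma$ and $\Delta C_7$ as
independent would allow almost 20\%. The stability noticed in Ref.~\cite{ans}
thus holds for every singlet spectrum, and it has two causes. The $Z$
contribution is suppressed by $r$, and $\varphi_9$ and $2\varphi_7/z_0$ nearly
cancel for masses of a few TeV. For comparison, $\Delta C_9=-1$ alone would move
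the zero by about 30\%.

Finally, we consider the direct CP asymmetry, which can be enhanced near the
charmonium resonances \cite{bfks}. For the two conjugate decays, the first
amplitude in Eq.~(\ref{rate}) is ${\cal V}\pm iP$, where
\begin{equation}
{\cal V}={\rm Re}\,C_9\,J+{\rm Re}\,C_7\,{\cal T}+{\cal H},\qquad
P={\rm Im}\,C_9\,J+{\rm Im}\,C_7\,{\cal T}.
\end{equation}
For $z\ge0.1$, Eq.~(\ref{norm}) gives
$p\equiv\|P\|/\|J\|\le0.32+r|{\rm Im}\,C_{10}|\le0.396$. We apply the Schwarz
inequality and then maximize over $\|{\cal V}\|$:
\begin{equation}
|A_{CP}|\le\frac{2\|{\cal V}\|\,\|P\|}
{\|{\cal V}\|^2+\|P\|^2+|C_{10}|^2\|J\|^2}
\le\frac{p}{\sqrt{p^2+|C_{10}|^2}}<11\% .
\end{equation}
This holds for any ${\cal H}$, including nonfactorizable and resonant parts. If
${\cal H}=YJ$, only ${\rm Im}\,Y$ contributes to the rate difference, because the
scalar product of $J$ and ${\cal T}$ is real. In that case
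$\|{\cal V}\|\ge|{\rm Im}\,Y|\,\|J\|$ and
\begin{equation}
|A_{CP}|\le\frac{2p\,|{\rm Im}\,Y|}{p^2+({\rm Im}\,Y)^2+|C_{10}|^2}.
\end{equation}
This is below 6\% for $|{\rm Im}\,Y|\le1$, which covers the perturbative charm
continuum. An asymmetry of 10\%, as found in Ref.~\cite{ans}, now requires
$|{\rm Im}\,Y|>2.3$ however many singlets are added.

These inequalities apply to the leading-order coefficients. They omit two-loop
matching, running between the heavy masses and $m_t$, and loop terms proportional
to $U^{sb}/\lambda$, a ratio below $0.01$ in the examples above. Equation
(\ref{zero}) is the most sensitive to such corrections, since it relies on a
cancellation. A 20\% change in $\varphi_7$ would raise that bound by at most about
two percentage points.

In conclusion, the hadronic $Z$ width and the $\rho$ parameter bound the leading
effects of isosinglet quarks on $B\to X_s\ell^+\ell^-$ that
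$B_s\to\mu^+\mu^-$ cannot see, independently of the number of quarks and of
cancellations among them. A confirmed short-distance shift $\Delta C_9\approx-1$,
or a displacement of the forward-backward zero well above 5\%, could not be
explained by any model in this class.

\begin{thebibliography}{99}
\bibitem{huber} T. Huber, T. Hurth, J. Jenkins, E. Lunghi, Q. Qin and K. K. Vos,
arXiv:2404.03517.
\bibitem{ss} A. Smolkovi\v{c} and P. Stangl, arXiv:2603.15801.
\bibitem{acs} W. Altmannshofer, S. G. Christensen and P. Stangl,
arXiv:2603.27753.
\bibitem{ans} M. R. Ahmady, M. Nagashima and A. Sugamoto, hep-ph/0108007;
Phys. Rev. D {\bf 64}, 054011 (2001).
\bibitem{as} J. A. Aguilar-Saavedra, Phys. Rev. D {\bf 67}, 035003 (2003).
\bibitem{single} A. K. Alok et al., Phys. Rev. D {\bf 92}, 013002 (2015) and
Nucl. Phys. B {\bf 906}, 321 (2016); K. Ishiwata, Z. Ligeti and M. B. Wise,
JHEP {\bf 10}, 027 (2015); C. Bobeth, A. J. Buras, A. Celis and M. Jung,
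JHEP {\bf 04}, 079 (2017); A. Crivellin, M. Kirk, T. Kitahara and F. Mescia,
JHEP {\bf 03}, 234 (2023). For a review see J. M. Alves et al.,
Phys. Rept. {\bf 1057}, 1 (2024).
\bibitem{bbn} E. Nardi, hep-ph/9509233; F. J. Botella, G. C. Branco and
M. Nebot, arXiv:1712.04470.
\bibitem{morozumi} T. Morozumi, Y. Shimizu, S. Takahashi and H. Umeeda,
PTEP {\bf 2018}, 043B10, arXiv:1801.05268.
\bibitem{abs} M. Ahmady, M. Bibi and R. Sandapen, arXiv:2611.07317.
\bibitem{albergaria} F. Albergaria, F. J. Botella, G. C. Branco, J. F. Bastos
and J. I. Silva-Marcos, arXiv:2603.20047.
\bibitem{il} T. Inami and C. S. Lim, Prog. Theor. Phys. {\bf 65}, 297 (1981);
erratum, ibid. 1772.
\bibitem{bbl} G. Buchalla, A. J. Buras and M. E. Lautenbacher,
Rev. Mod. Phys. {\bf 68}, 1125 (1996).
\bibitem{df} S. Dawson and E. Furlan, arXiv:1205.4733.
\bibitem{lep} ALEPH, DELPHI, L3, OPAL and SLD Collaborations,
Phys. Rept. {\bf 427}, 257 (2006).
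\bibitem{cms} CMS Collaboration, CMS-SMP-24-003, Table 4.
\bibitem{gfitter} Y. Fischer et al., arXiv:2607.09861.
\bibitem{ls} L. Lavoura and J. P. Silva, Phys. Rev. D {\bf 47}, 2046 (1993).
\bibitem{ejv} M. B. Einhorn, D. R. T. Jones and M. Veltman,
Nucl. Phys. B {\bf 191}, 146 (1981).
\bibitem{schwarz} F. del Aguila, J. A. Aguilar-Saavedra and R. Miquel,
Phys. Rev. Lett. {\bf 82}, 1628 (1999).
\bibitem{bhi} G. Buchalla, G. Hiller and G. Isidori,
Phys. Rev. D {\bf 63}, 014015 (2001).
\bibitem{amm} A. Ali, T. Mannel and T. Morozumi,
Phys. Lett. B {\bf 273}, 505 (1991).
\bibitem{bfks} D. Be\v{c}irevi\'c, S. Fajfer, N. Ko\v{s}nik and
A. Smolkovi\v{c}, arXiv:2008.09064.
\end{thebibliography}

\end{document}
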